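\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\gain}{\operatorname{gain}}

\title{Beyond $7/8$ for Two-dimensional Vector Multiple Knapsack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the {\sc uniform $2$-dimensional vector multiple knapsack} (2VMK) problem, items with two-dimensional weights are packed into $m$ identical bins so as to maximize the packed profit. Cohen, Kulik and Shachnai [ISAAC 2023] gave a randomized algorithm of ratio $1-\frac{\ln 2}{2}-\eps\approx 0.653$.

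We give a deterministic $(\frac78+\delta)$-approximation algorithm, for a small absolute constant $\delta>0$. We reduce 2VMK to weighted set packing with quotas and show that local search with swaps of bounded size yields $\frac78-\eps$. A second local search, with swaps of logarithmic size, breaks the only case in which this analysis is tight. We also show that it is NP-hard to achieve any constant ratio above $\frac{160}{161}$.
\end{abstract}

\section{Introduction}

A knapsack problem with many bins admits an approximation scheme, and so does a knapsack problem with two resources. This paper concerns the problem that has both features. It models, for example, the choice of virtual machines to run on identical hosts of limited processing power and memory.

An instance of {\sc uniform $2$-dimensional vector multiple knapsack} (2VMK) consists of a set $I$ of items, weights $w=(w_1,w_2):I\to[0,1]^2$, profits $p:I\to\mathbb{R}_{\ge0}$, and a number $m$ of bins. A {\em configuration} is a set $S\subseteq I$ with $\sum_{i\in S}w(i)\le(1,1)$. We seek $m$ disjoint configurations of maximum total profit, denoted $\OPT$. A {\em $\rho$-approximation algorithm} runs in polynomial time and obtains profit at least $\rho\cdot\OPT$.

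Cohen, Kulik and Shachnai~\cite{CKS} proved that 2VMK has no PTAS unless $\mathrm{P}=\mathrm{NP}$. A direct reduction from {\sc $k$-dimensional matching} makes this quantitative.\footnote{Theorem~\ref{thm:hard} is proved in Appendix~\ref{app:hard}.}

\begin{theorem}\label{thm:hard}
For every fixed $k\ge3$, a $\rho$-approximation algorithm for \textnormal{2VMK} yields a $((k+1)\rho-k)$-approximation algorithm for {\sc $k$-dimensional matching}. In particular, no constant $\rho>\frac{160}{161}$ is achievable unless $\mathrm{P}=\mathrm{NP}$.
\end{theorem}

The main theorem of~\cite{CKS} is a randomized $(1-\frac{\ln2}{2}-\eps)\approx0.653$-approximation, which to our knowledge is the best published ratio. We prove the following.

\begin{theorem}\label{thm:main}
There is a deterministic $(\frac78+\delta)$-approximation algorithm for \textnormal{2VMK}, where $\delta=10^{-23}$.
\end{theorem}

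Nearly all of the numerical gain comes from a first algorithm, of ratio $\frac78-\eps$. The constant $\delta$ is not optimized. Its role is to show that $\frac78$, where bounded swaps stop, is not the approximation threshold.

\subsection{Prior Work}

Approximation schemes are known for a single two-dimensional bin~\cite{FC} and for many one-dimensional bins~\cite{CK}. Rounding the configuration-LP gives the ratio $1-\frac1e-\eps$ for 2VMK~\cite{FGMS}. The algorithm of~\cite{CKS} stops this rounding early and fills the remaining bins by solving a one-dimensional instance. For {\sc $2$-dimensional vector bin packing}, Bansal, Eli\'a\v{s} and Khan~\cite{BEK} and Kulik, Mnich and Shachnai~\cite{KMS} obtained the asymptotic ratios $\frac32+\eps$ and $\frac43+\eps$. From these two papers we take the idea that a bin with free space in one coordinate can be handled by rounding and linear grouping~\cite{FL}.

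Our other tools come from {\sc $k$-set packing}. In the unweighted case, bounded swaps give the ratio $\frac2k-\eps$ and no more~\cite{HS}. Swaps of logarithmic size~\cite{BF,Hal}, found by color coding~\cite{SW,Cyg}, raise this to $\frac3{k+1}-\eps$. In the weighted case, Berman~\cite{Ber} guided the search by squared weights, and Berman and Krysta~\cite{BK} by smaller powers. Thiery and Ward~\cite{TW} analyzed larger bounded swaps and suggested that $\frac2k$ is attainable for $k\ge4$. Neuwohner~\cite{Neu} applied an unweighted algorithm where the weighted analysis is tight, and we follow this plan. Recent work obtains $\frac23-\eps$ for weighted $3$-set packing~\cite{WYY} and $(4-o(1))/k$ for large $k$~\cite{Set}.

We claim no new ratio for set packing itself. Our application needs a guarantee that depends on the size of each set and holds under side constraints, so we prove it from scratch.

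\subsection{Technical Overview}

We divide the large items into a constant number of classes. A bin of the optimum with free space in some coordinate can be rebuilt from its {\em pattern}, the list of classes of its large items. A bin that is full in both coordinates cannot. However, it acquires free space when its cheapest item is deleted. For a bin of $k$ items this costs at most $\frac1k$ of the profit.

To avoid this cost, we look for an actual configuration with the same pattern. This is a weighted set packing problem with a quota for each pattern. If we recover a fraction $f_k$ of the full bins with $k$ items, we lose a fraction $(1-f_k)/k$ of their profit. For $f_k=\frac2k$, the worst case is $k=4$, with a loss of $\frac18$.

Our first search maximizes a sum of $q$th powers of scaled weights, where $(3/2)^q=2$. It achieves $f_2=\frac34$, $f_3>0.63$ and $f_k=\frac2k$ for $k\ge4$, all at once. A closer look shows that the loss is strictly below $\frac18$, except on bins of four items with almost equal profits.

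Such bins split, by profit, into independent unweighted instances. There logarithmic swaps should recover more than half of the bins. The difficulty is that such a swap gains one set while changing the patterns of many, which conflicts with the quotas. We therefore replace the quotas by the condition we really need, namely that the unused items can fill the remaining bins with triples. The dual prices of this condition discount all sets by comparable amounts. If the discounts are tiny, a small subgraph with two cycles gives an improving swap. Otherwise, the current sets are discounted more than the optimal ones on average, and a long walk gives an improving swap.

\subsection{Organization}

Section~\ref{sec:prelim} reduces the problem to finding sets with given patterns. Section~\ref{sec:alg} describes and analyzes the algorithm, and Section~\ref{sec:conc} lists open questions. The appendices contain the reductions and the remaining proofs.

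\section{Preliminaries}\label{sec:prelim}

Fix $\eps<0.01$ with $1/\eps\in\mathbb{N}$. Constants in $O(\cdot)$ are absolute, and those in $O_\eps(\cdot)$ may depend on $\eps$. We write $z^+=\max\{z,0\}$, coordinatewise for vectors, and extend functions to sets by summation. An item $i$ is {\em large} if $\max\{w_1(i),w_2(i)\}>\eps$, and {\em small} otherwise. A configuration has at most $2/\eps$ large items. A {\em packing} is a family of disjoint configurations of large items.

To {\em guess} a value means to try all of its polynomially many possibilities and discard infeasible outcomes.

\subsection{Restriction to $\eps$-Nice Instances}

Let $M(\eps)$ be a sufficiently large constant.

\begin{definition}
An instance is {\em $\eps$-nice} if $m\ge M(\eps)$, $\OPT\le m$, and the profit of every large item is a power of $1+\eps$ in $[\eps^2/2,1/\eps]$.
\end{definition}

\begin{lemma}\label{lem:nice}
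Let $\rho\le1$. Suppose that, on $\eps$-nice instances, profit $\rho\cdot\OPT-O(\eps)m$ can be packed into $(1+O(\eps))m$ bins in polynomial time. Then \textnormal{2VMK} has a $(\rho-O(\eps))$-approximation algorithm.
\end{lemma}

The proof is in Appendix~\ref{app:nice}. From now on the instance is $\eps$-nice.

\subsection{Patterns and Templates}\label{sec:patterns}

Take an optimal solution. From each bin, remove small items until the removed items have $w_1+w_2\ge2\eps$ in total, or no small item is left. Put the removed items into $O(\eps m)$ new bins, each with $w_1+w_2\le\frac12$. We call the result the {\em reference solution}, and denote its set of large items by $R$.

A reference bin is {\em loose} if it holds a single item or has weight at most $1-\eps$ in some coordinate. Let $\cB$ be the family of the other bins. Then $|\cB|\le m$, and each member of $\cB$ consists of at least two items, all of them large.

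The {\em cell} of a large item $i$ is $(p(i),\lceil2w_1(i)/\eps^2\rceil,\lceil2w_2(i)/\eps^2\rceil)$. There are $\Gamma=O_\eps(1)$ cells. For $j=1,2$, sort all large items by $w_j$. Cut this order into $O_\eps(1)$ {\em intervals}, each containing at most $Z=\lceil\eps m/\Gamma\rceil$ items of $R$. The {\em class} of a large item consists of its cell and its two intervals. There are $C=O_\eps(1)$ classes.

The {\em pattern} $\chi(S)\in\mathbb{Z}^C$ of a set $S$ counts its large items in each class. For a pattern $\tau$, let $|\tau|$ be its number of items and $g_\tau$ their smallest profit. Let $n_\tau$ be the number of members of $\cB$ with pattern $\tau$.

\begin{definition}
A {\em template} is a pattern together with a {\em critical} coordinate. A {\em witness} for it is a subset of a reference bin that has this pattern, and either is a single item or has weight at most $1-\eps$ in the non-critical coordinate.
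\end{definition}

We associate with each loose bin a template that it witnesses. Moreover, if $u\in\cB$ and $i\in u$, then $u\setminus\{i\}$ witnesses a template, whose non-critical coordinate is one in which $i$ weighs more than $\eps$. This coordinate can be read from the cell of $i$.

The algorithm guesses the intervals, the numbers $n_\tau$, and the number of loose bins with each template. The next two lemmas are proved in Appendix~\ref{app:omitted}.

\begin{lemma}\label{lem:realize}
Let $\cA$ be a packing. Let $\sigma_1,\dots,\sigma_k$ be templates that have witnesses, and suppose that their patterns sum to $b\le(\chi(R)-\chi(\cA))^+$. In polynomial time we can find a set of large items with pattern $b$, unused by $\cA$, and split it into $F_1,\dots,F_k$ and a remainder of at most $3\eps m$ items, with the following property. Replacing the large items of any witness of $\sigma_j$ by $F_j$ gives a configuration.
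\end{lemma}

\begin{lemma}\label{lem:complete}
Let $\cA$ be a packing with $a_\tau\le n_\tau$ sets of each pattern $\tau$. In polynomial time we can pack profit at least $\OPT-\sum_\tau g_\tau(n_\tau-a_\tau)$ into $(1+O(\eps))m$ bins.
\end{lemma}

\section{Approximation Algorithm for $\eps$-Nice Instances}\label{sec:alg}

Let $\gamma=10^{-14}$. A set $u\in\cB$ is {\em balanced} if $|u|=4$ and the profits of its items are within a factor $1+\gamma$ of each other. This depends only on the pattern of $u$. Let $Q$ be the total profit of the balanced sets.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
{\bf Algorithm 1.}
\begin{enumerate}
\item Make the guesses of Section~\ref{sec:patterns}.
\item Run the weighted search of Section~\ref{sec:first}, and complete its result by Lemma~\ref{lem:complete}.
\item Separately, run the search of Section~\ref{sec:second} on each bucket of balanced patterns, and complete the results by Lemma~\ref{lem:realize}.
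\item Return the more profitable of the two solutions.
\end{enumerate}
\end{minipage}}
\end{center}

Both solutions are found in polynomial time and use $(1+O(\eps))m$ bins. Their profits are bounded as follows.

\begin{lemma}\label{lem:first}
The solution of Step 2 has profit at least $\frac78\OPT+\frac{\gamma}{40}(\OPT-Q)-O(\eps)m$.
\end{lemma}

\begin{lemma}\label{lem:second}
The solution of Step 3 has profit at least $(\frac78+6\cdot10^{-7})Q-O(\eps)m$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $Q\le(1-10^{-7})\OPT$, use Lemma~\ref{lem:first}, and otherwise use Lemma~\ref{lem:second}. In both cases Algorithm 1 obtains at least $(\frac78+2.5\cdot10^{-23})\OPT-O(\eps)m$. Now apply Lemma~\ref{lem:nice} with a sufficiently small constant $\eps$.
\end{proof}

\subsection{Locally Optimal Packings}\label{sec:local}

Let $\cU$ and $\cA$ be packings whose sets have between $2$ and $8$ items. A set belonging to both is treated as two objects. For $u\in\cU$, let $N(u)$ be the family of sets in $\cA$ that meet $u$. Define $N(x)\subseteq\cU$ for $x\in\cA$ in the same way, and let $N(X)=\bigcup_{u\in X}N(u)$. Every set $S$ has at most $|S|$ neighbors.

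The first lemma lets us treat a tree as a swap, even if it visits a set several times.

\begin{lemma}\label{lem:tree}
Let $f:\cU\cup\cA\to\mathbb{R}$ be non-negative on $\cA$. Consider a finite tree whose nodes are labelled by members of $\cU\cup\cA$. Suppose that the neighbors of any node have distinct labels, and that the labels adjacent to a node labelled $u\in\cU$ are exactly $N(u)$. Let $X_j$ consist of those $u\in\cU$ that label at least $j$ nodes. Then the sum of $f$ over the $\cU$-nodes, minus its sum over the $\cA$-nodes, is at most
$\sum_{j\ge1}\big(f(X_j)-f(N(X_j))\big)$.
\end{lemma}

\begin{proof}
Let $x\in N(u)$. Every node labelled $u$ has a neighbor labelled $x$, and no two of them share this neighbor. Hence every member of $N(X_j)$ labels at least $j$ nodes. Sum over $j$.
\end{proof}

Define
\[
\alpha=\log_2\tfrac32\approx0.58496,\qquad q=1/\alpha\approx1.7095,\qquad \kappa=2^q,\qquad c_k=\max\{k,\,2k^{1-\alpha}\}.
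\]
Thus $3^q=2\kappa$, $c_2=\frac83$, $3<c_3<3.16$, and $c_k=k$ for $k\ge4$. Given a {\em value} $g(S)\ge0$ for each set, let
\[
r(S)=g(S)/c_{|S|},\qquad\psi(S)=r(S)^q.
\]
If no small swap increases $\psi$, then the value of $\cA$ can be distributed so that each $u\in\cU$ receives a fraction $2/c_{|u|}$ of its own value.

\begin{lemma}\label{lem:pay}
For every $\eps'>0$ there is an integer $K(\eps')$ with the following property. Let $\xi\ge0$, and suppose that $\psi(X)\le\psi(N(X))+\xi$ for all $X\subseteq\cU$ with $|X|\le K(\eps')$. Then there are numbers $P(u)$ with
\[
\sum_{u\in\cU}P(u)\le(1+\eps')g(\cA)+4\xi^\alpha|\cU|
\]
such that:
\begin{enumerate}
\item[(a)] $P(u)\ge2r(u)$ for every $u\in\cU$.
\item[(b)] Suppose that $|N(u)|=1$ or $|u|=2$. If every $x\in N(u)$ satisfies $|x|\ge|u|$ and $g(x)\le1.05\,g(u)$, then $P(u)\ge2.02\,r(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an integer $D$ with $16D^{-\alpha}\le\eps'$, and let $K(\eps')=64^D$. Put $\psi^-(u)=(\psi(u)-\xi)^+$. Applying the hypothesis to $\{u\in X:\psi(u)>\xi\}$ gives $\psi^-(X)\le\psi(N(X))$ whenever $|X|\le K(\eps')$.

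\medskip\noindent{\em A certificate of local optimality.}
For $x\in N(u)$, define $h_0(u,x)=0$ and
\begin{equation}\label{eq:rec}
h_{d+1}(u,x)=\Bigg(\psi^-(u)-\sum_{x'\in N(u)\setminus\{x\}}\Big(\psi(x')-\sum_{u'\in N(x')\setminus\{u\}}h_d(u',x')\Big)\Bigg)^+.
\end{equation}
By induction, $h_d$ is non-decreasing in $d$. Expand $\sum_{u\in N(x)}h_d(u,x)-\psi(x)$ using \eqref{eq:rec}, omitting every term $h$ that equals zero. This gives a tree as in Lemma~\ref{lem:tree}, rooted at $x$, with at most $64^d$ $\cU$-nodes. That lemma, with $f=\psi^-$ on $\cU$ and $f=\psi$ on $\cA$, yields
\[
\sum_{u\in N(x)}h_d(u,x)\le\psi(x)\qquad\text{for all }d\le D.
\]

Let $\Delta_d=h_{d+1}-h_d$. For a fixed $x$, there are at most $8D$ numbers $\Delta_d(u,x)$ with $d<D$, and their sum is at most $\psi(x)$. By concavity, the sum of their $\alpha$th powers is at most $(8D)^{1-\alpha}r(x)\le4D^{1-\alpha}g(x)$. We can therefore fix $d<D$ such that
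\begin{equation}\label{eq:err}
\sum_{x\in\cA}\sum_{u\in N(x)}\Delta_d(u,x)^\alpha\le4D^{-\alpha}g(\cA)\le\frac{\eps'}4g(\cA).
\end{equation}
Write $h=h_d$, and define
\[
s(x)=\psi(x)-\sum_{u\in N(x)}h(u,x)\ge0,\qquad
\varphi(u)=\sum_{x\in N(u)}\big(h(u,x)+s(x)\big)-\max_{x\in N(u)}s(x).
\]
Apply \eqref{eq:rec} to a neighbor $x$ of $u$ that maximizes $s(x)$. The inner bracket equals $s(x')+h(u,x')$, so $\psi^-(u)\le\varphi(u)+\Delta_d(u,x)$. If $N(u)=\emptyset$, then $\psi^-(u)=0$ and we set $\varphi(u)=0$. By subadditivity of $z^\alpha$, in both cases
\begin{equation}\label{eq:cert}
r(u)\le\varphi(u)^\alpha+e(u),\qquad\text{where}\quad e(u)=\xi^\alpha+\sum_{x\in N(u)}\Delta_d(u,x)^\alpha.
\end{equation}

\medskip\noindent{\em The payments.}
A set $x\in\cA$ of size $k$ pays each $u\in N(x)$ the amount
\[
P(u,x)=g(x)\left(\frac{1-\alpha}{k}+\alpha\cdot\frac{h(u,x)+s(x)/k}{\psi(x)}\right).
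\]
If $\psi(x)=0$, then $h(u,x)=s(x)=0$ and we set $P(u,x)=0$. Since $|N(x)|\le k$, the set $x$ pays at most $g(x)$ in total. Define $P(u)=\sum_{x\in N(u)}P(u,x)+4e(u)$. The bound on $\sum_uP(u)$ follows from \eqref{eq:err}.

\medskip\noindent{\em Proof of (a).}
The weighted AM--GM inequality gives $P(u,x)\ge c_kk^{\alpha-1}(h(u,x)+s(x)/k)^\alpha$. By the definition of $c_k$, we have $(c_kk^{\alpha-1})^q\ge\max\{\kappa,k\}$. Hence
\[
P(u,x)^q\ge\kappa\,h(u,x)+s(x).
\]
Let $P_1\ge P_2\ge\cdots$ be the payments to $u$, and let $h_j,s_j$ be the corresponding values of $h$ and $s$. Missing terms are taken to be zero. Since $\kappa\max_js_j\ge(\kappa-1)s_1+s_2$ and $\kappa\ge2$,
\[
\kappa\varphi(u)\le(\kappa h_1+s_1)+(\kappa h_2+(\kappa-1)s_2)+\kappa\sum_{j\ge3}(h_j+s_j)
\le P_1^q+(\kappa-1)P_2^q+\kappa\sum_{j\ge3}P_j^q.
\]
As $P_1+\dots+P_{j-1}\ge(j-1)P_j$, convexity gives
\[
(P_1+\dots+P_j)^q-(P_1+\dots+P_{j-1})^q\ge\big(j^q-(j-1)^q\big)P_j^q.
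\]
The coefficients $j^q-(j-1)^q$ increase with $j$, and the first three are $1$, $\kappa-1$ and $\kappa$. Summing over $j$ gives $(\sum_jP_j)^q\ge\kappa\varphi(u)$, that is, $\sum_jP_j\ge2\varphi(u)^\alpha$. With \eqref{eq:cert}, this proves (a).

\medskip\noindent{\em Proof of (b).}
We may assume $r(u)>0$ and ignore neighbors with $\psi(x)=0$. We have $\psi(x)\ge h(u,x)+s(x)$, and $c_k(\alpha+\frac{1-\alpha}k)\ge2.1$ for every $k\ge2$. Therefore
\[
P(u,x)\ge r(x)^{1-q}\Big(2.1\,h(u,x)+\frac{c_k}{k}s(x)\Big).
\]
Note that $2.1\cdot1.05^{1-q}>2.02$ and $2\cdot(14/15)^{1-q}>2.02$. We claim that
\begin{equation}\label{eq:b}
\sum_{x\in N(u)}P(u,x)\ge2.02\,r(u)^{1-q}\varphi(u).
\end{equation}
If $N(u)=\{x\}$, this holds because $\varphi(u)=h(u,x)$ and $r(x)\le1.05\,r(u)$.

If $|u|=2$, then $u$ has at most two neighbors, so $\varphi(u)\le\sum_x(h(u,x)+s(x)/2)$. A neighbor of size $k=2$ has $c_k/k>2.1/2$ and $r(x)\le1.05\,r(u)$. A neighbor of size $k\ge3$ has $c_k/k\ge1$ and $r(x)\le1.05\cdot\frac89r(u)=\frac{14}{15}r(u)$. In both cases $P(u,x)\ge2.02\,r(u)^{1-q}(h(u,x)+s(x)/2)$, and \eqref{eq:b} follows.

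Finally, \eqref{eq:cert} and convexity give $\varphi(u)\ge r(u)^q-q\,r(u)^{q-1}e(u)$. Since $2.02\,q<4$, inequality \eqref{eq:b} implies (b).
\end{proof}

\subsection{Profit of the Weighted Search}\label{sec:first}

In this section we prove Lemma~\ref{lem:first}. Let $\cU=\{u\in\cB:|u|\le8\}$. A {\em candidate} is a configuration of large items whose pattern occurs in $\cU$. For a packing $\cA$ of candidates, with $a_\tau$ sets of pattern $\tau$, define
\[
\Phi(\cA)=\sum_\tau\Big(\frac{g_\tau}{c_{|\tau|}}\Big)^q\int_0^{a_\tau}\theta_\tau(z)\,dz,
\qquad\theta_\tau(z)=\min\Big\{1,\frac{(n_\tau-z)^+}{\sqrt m}\Big\}.
\]
Thus the reward for a pattern fades as its quota fills.

The search starts from $\cA=\emptyset$. A swap adds at most $K(\eps)$ disjoint candidates and removes the sets of $\cA$ that meet them. We perform swaps as long as one increases $\Phi$ by at least $1/m$.\footnote{It suffices to evaluate $\Phi$ up to an error of $1/m^2$.} As $0\le\Phi=O_\eps(m)$, this takes polynomial time. We then discard the sets that exceed their quotas and apply Lemma~\ref{lem:complete}.

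\begin{proof}[Proof of Lemma~\ref{lem:first}]
Let $\cA$ be the packing at the end of the search. Give each set $S$ of pattern $\tau$ the value
\[
g(S)=g'_\tau=g_\tau\,\theta_\tau(a_\tau)^\alpha.
\]
Then $\psi(S)$ is the derivative of $\Phi$ with respect to $a_\tau$. Each $\theta_\tau$ is $m^{-1/2}$-Lipschitz. Hence a swap that adds $X$ changes $\Phi$ by $\psi(X)-\psi(N(X))\pm O_\eps(m^{-1/2})$. It follows that Lemma~\ref{lem:pay} applies with $\eps'=\eps$ and $\xi=O_\eps(m^{-1/2})$.

We have $g'_\tau=g_\tau$ if $a_\tau\le n_\tau-\sqrt m$, and $g'_\tau=0$ if $a_\tau\ge n_\tau$. Consequently $g(\cA)\le\OPT\le m$, and
\[
g_\tau(n_\tau-a_\tau)^+\le g'_\tau(n_\tau-a_\tau)+g_\tau\sqrt m.
\]
The patterns of size at most $8$ therefore cause a loss, in Lemma~\ref{lem:complete}, of at most
\[
g(\cU)-g(\cA)+O_\eps(\sqrt m)\le\sum_{u\in\cU}\big(g(u)-P(u)\big)+O(\eps)m.
\]
Charge $g(u)-P(u)$ to each $u\in\cU$. Charge every other $u\in\cB$ the profit of its cheapest item. We bound these charges using the fact that the value of a set is at most the profit of each of its items.
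\begin{itemize}
\item If $|u|\ge9$, the charge is at most $p(u)/9$.
\item If $|u|=k\in\{5,\dots,8\}$, by (a) it is at most $\frac{k-2}{k^2}p(u)\le0.12\,p(u)$.
\item If $|u|=3$, by (a) it is at most $\frac13(1-\frac2{3.16})p(u)\le0.123\,p(u)$.
\item If $|u|=2$ and $p(u)\ge2.05\,g(u)$, by (a) it is at most $g(u)/4\le0.123\,p(u)$.
\item If $|u|=2$ and $p(u)<2.05\,g(u)$, both items of $u$ have profit below $1.05\,g(u)$. Every neighbor of $u$ contains one of them, so (b) applies. The charge is at most $(1-2.02\cdot\frac38)g(u)\le0.123\,p(u)$.
\item If $|u|=4$, by (a) it is at most $g(u)/2\le p(u)/8$. If $u$ is not balanced, then $p(u)\ge(4+\gamma)g(u)$, and the charge is at most $(\frac18-\frac\gamma{40})p(u)$.
\end{itemize}
The total loss is thus at most $\frac18Q+(\frac18-\frac\gamma{40})(\OPT-Q)+O(\eps)m$.
\end{proof}

\subsection{The Solution for the Balanced Sets}\label{sec:second}

In this section we prove Lemma~\ref{lem:second}. Let $J=10^7$ and $\beta=10^{-5}$.

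The {\em level} of a large item $i$ is $\lfloor\log_{1+\gamma}p(i)\rfloor$. We group the levels into {\em buckets} of $J$ consecutive levels, guessing the offset. A balanced set occupies at most two consecutive levels. Hence, for some offset, the balanced sets that meet two buckets have total profit at most $Q/J$, and we ignore them. We also ignore the buckets that contain fewer than $\sqrt m$ balanced sets, at a cost of $O_\eps(\sqrt m)$. Different buckets involve different classes.

Fix a remaining bucket. Let $\cU$ be its family of balanced sets, and let $n=|\cU|\ge\sqrt m$. A {\em candidate} is now a configuration of large items whose pattern occurs in $\cU$. A {\em triple} is a template obtained by deleting one item from such a pattern.

\begin{lemma}\label{lem:bucket}
In polynomial time we can find a packing $\cA$ of candidates and a list of at most $n-|\cA|$ triples, such that the following holds. The patterns of the triples sum to at most $(\chi(\cU)-\chi(\cA))^+$, and $\cA$ and the triples together have at least $(\frac72+\frac\beta3)n$ items.
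\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Apply Lemma~\ref{lem:bucket} to every bucket, and then Lemma~\ref{lem:realize} to all the resulting sets and triples together. Give each item of the remainder its own bin. This uses at most $(1+3\eps)m$ bins. Profits within a bucket differ by a factor of at most $(1+\gamma)^J$, so we obtain at least
\[
\Big(\frac78+\frac\beta{12}\Big)(1+\gamma)^{-J}\Big(1-\frac1J\Big)Q-O_\eps(\sqrt m)\ge\Big(\frac78+6\cdot10^{-7}\Big)Q-O(\eps)m.\qedhere
\]
\end{proof}

It remains to prove Lemma~\ref{lem:bucket}.

\paragraph{The potential.}
For a vector $y$ of prices on the classes, write $y(S)=\langle y,\chi(S)\rangle$, and similarly for templates. Let
\[
Y=\{y\in[0,1]^C:\ y(\sigma)\ge1\text{ for every triple }\sigma\},\qquad
\cK=\{t\cdot(y,-1):\ t\ge0,\ y\in Y\}.
\]
Summing over the four triples of a candidate $S$ shows that $\frac43\le y(S)\le4$ for $y\in Y$. Let $\Pi$ be the Euclidean projection onto the polyhedral cone $\cK$, which has constant dimension. We use three standard facts, valid for all $z,z'$ and all $\zeta\in\cK$:
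\begin{equation}\label{eq:cone}
\langle\Pi z,z\rangle=\|\Pi z\|^2,\qquad\langle\zeta,z\rangle\le\langle\zeta,\Pi z\rangle,\qquad\|\Pi z'\|\le\|\Pi z+z'-z\|.
\end{equation}
They hold because $z-\Pi z$ is orthogonal to $\Pi z$ and is the point of the polar cone nearest to $z$.

Let $\eta=\beta^2/(72(C+1))$, and define
\[
z(\cA)=\big(\chi(\cA)-\chi(\cU),\ |\cA|-n\big),\qquad\Phi(\cA)=|\cA|-\frac{\|\Pi z(\cA)\|^2}{2\eta n}.
\]
These depend on $\cU$ only through the guessed numbers. We have $\Phi(\emptyset)=0$, since $\langle\zeta,z(\emptyset)\rangle\le0$ for all $\zeta\in\cK$.

For the current packing $\cA$, write $\Pi z(\cA)=\eta n\,t\cdot(y,-1)$ with $t\ge0$ and $y\in Y$. Define the {\em discount} of a candidate by $\mu(S)=t(y(S)-1)$, and let $\omega(S)=1-\mu(S)$. The first fact in \eqref{eq:cone} gives the second inequality in
\begin{equation}\label{eq:mu}
t/3\le\mu(S)\le3t,\qquad\mu(\cA)\ge\mu(\cU).
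\end{equation}
By the third fact, adding and removing $j$ sets in total increases $\Phi$ by at least
\begin{equation}\label{eq:smooth}
\omega(\text{added sets})-\omega(\text{removed sets})-\frac{(5j)^2}{2\eta n}.
\end{equation}

\paragraph{The search.}
We use a lemma of Berman and F\"urer~\cite{BF}, reproved in~\cite{SW}. There is an absolute constant $C_0$ such that every multigraph with $\nu\ge2$ vertices and at least $\frac32\nu$ edges has a subgraph with more edges than vertices and at most $C_0\log\nu$ edges. Let $\ell=\lceil C_0\log m\rceil$ and $\Lambda=49\ell$.

For a family $X$ of disjoint candidates, let $N(X)$ be the family of sets of $\cA$ that they meet, and let
\[
\gain(X)=\sum_{u\in X}\omega(u)-\sum_{x\in N(X)}\omega(x)^+.
\]
A candidate that meets exactly two sets of $\cA$ is viewed as an edge between them. Call $X$ {\em thin} if it consists of at most $\Lambda$ such edges, and these form a connected multigraph with at most $110$ vertices of degree other than $2$.

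\begin{claim}\label{clm:color}
If some thin family has gain at least $1/\Lambda$, then in polynomial time we can find a family of at most $\Lambda$ disjoint candidates with gain at least $1/\Lambda$.
\end{claim}

The proof, by color coding, is in Appendix~\ref{app:omitted}. Starting from $\cA=\emptyset$, and as long as $|\cA|<n$, the search performs one of the following moves:
\begin{itemize}
\item Remove a set $x$ with $\omega(x)\le-1/\Lambda$.
\item Add $X$ and remove $N(X)$, where $\gain(X)\ge1/\Lambda$, and either $|X|\le K(\beta/10)$ or $X$ is found by Claim~\ref{clm:color}.
\end{itemize}
A move involves at most $5\Lambda$ sets. Since $n\ge\sqrt m$ and $m$ is large, \eqref{eq:smooth} shows that it increases $\Phi$ by at least $1/(2\Lambda)$. The search therefore stops after $O(n\Lambda)$ moves, with $\Phi(\cA)\ge0$.

\begin{claim}\label{clm:half}
When the search stops, $|\cA|\ge(\frac12+\beta)n$.
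\end{claim}

\begin{proof}
Suppose that $|\cA|<(\frac12+\beta)n$, so that no move is available. We first show that almost all sets of $\cU$ are edges, and then find a thin family of gain at least $1/\Lambda$.

\medskip\noindent{\em The structure of $\cU$.}
Give each set the value $g=4(\omega^+)^\alpha$, so that $r=(\omega^+)^\alpha$ and $\psi=\omega^+$. Lemma~\ref{lem:pay} applies with $\eps'=\beta/10$ and $\xi=1/\Lambda$. For large $m$ it gives $\sum_uP(u)\le g(\cA)+\beta n$.

Each $x\in\cA$ has $0\le\mu(x)\le\frac32$, and hence $r(x)\le1-\alpha\mu(x)$. Each $u\in\cU$ has $r(u)\ge1-\mu(u)$. By \eqref{eq:mu} and $4\alpha-2>\frac13$,
\begin{equation}\label{eq:stab}
\sum_{u\in\cU}\big(P(u)-2r(u)\big)\le4|\cA|-4\alpha\mu(\cA)+\beta n-2n+2\mu(\cU)\le5\beta n-\tfrac13\mu(\cU).
\end{equation}
Every term on the left is non-negative. Thus $tn/3\le\mu(\cU)\le15\beta n$, so $t\le45\beta$, and all candidates have $0.998\le\omega\le1$.

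Every $u\in\cU$ has a neighbor, since otherwise it could be added. If $u$ has exactly one neighbor, Lemma~\ref{lem:pay}(b) gives $P(u)-2r(u)\ge0.02\cdot0.998$. By \eqref{eq:stab}, there are at most $251\beta n$ such sets. Moreover, $\sum_u|N(u)|\le4|\cA|\le(2+4\beta)n$, so at most $255\beta n$ sets have three or more neighbors. The remaining sets of $\cU$ form a multigraph $G$ on $\cA$ with at least $(1-506\beta)n$ edges and maximum degree at most $4$.

Repeatedly delete vertices of degree at most $1$ from $G$, and let $H$ be the result. The quantity $4|V|-2|E|$ is always non-negative and is initially at most $1016\beta n$. Each deletion lowers it by at least $2$ and removes at most one edge. Thus $H$ has minimum degree at least $2$, and
\[
|E(H)|\ge(1-1014\beta)n\ge\tfrac32|V(H)|.
\]
The {\em excess} of a graph is its number of edges minus its number of vertices. By \eqref{eq:mu}, the graph formed by any $X\subseteq E(H)$ satisfies
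\begin{equation}\label{eq:excess}
\gain(X)\ge\operatorname{excess}(X)-3t|X|.
\end{equation}

\medskip\noindent{\em Case 1: $t\le1/(6\ell)$.}
By the lemma of Berman and F\"urer, $H$ has a subgraph of positive excess with at most $\ell$ edges. A minimal such subgraph is connected, has excess $1$, and has minimum degree at least $2$. It therefore has at most two vertices of degree other than $2$, and is thin. Its gain is at least $\frac12$ by \eqref{eq:excess}, a contradiction.

\medskip\noindent{\em Case 2: $t>1/(6\ell)$.}
For an edge $u$ with ends $x,x'$, let
\[
d(u)=\omega(u)-\frac{\omega(x)+\omega(x')}2=\frac{\mu(x)+\mu(x')}2-\mu(u).
\]
Set $\deg_H(x)=0$ for $x\notin V(H)$. Then $\sum_{x\in\cA}(4-\deg_H(x))\le2032\beta n$, and \eqref{eq:mu} gives
\[
\sum_{u\in E(H)}d(u)\ge2\mu(\cA)-\frac{3t}2\cdot2032\beta n-\mu(\cU)\ge\frac{tn}3-0.031\,tn\ge\frac t4|E(H)|.
\]

Let $L=\lceil8/t\rceil\le\Lambda$. Start a walk on a uniformly random directed edge of $H$. At each vertex, continue along a uniformly random edge other than the one just used. The transition matrix on directed edges is doubly stochastic, so every edge of the walk is uniformly distributed. Hence some such walk $x_0,u_1,x_1,\dots,u_L,x_L$ has $\sum_id(u_i)\ge Lt/4\ge2$. For this walk,
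\begin{equation}\label{eq:walk}
\sum_{i=1}^L\omega(u_i)-\sum_{i=0}^L\omega(x_i)=\sum_{i=1}^Ld(u_i)-\frac{\omega(x_0)+\omega(x_L)}2\ge1.
\end{equation}

The {\em trace} of a walk is the graph of the edges it uses. Each step raises the excess of the trace by at most $1$. If the trace of some prefix has excess $26$, let $X$ be that trace. By \eqref{eq:excess}, $\gain(X)\ge26-3tL\ge1$.

Otherwise, view the walk as a labelled path and apply Lemma~\ref{lem:tree} with $f=\omega$. By \eqref{eq:walk}, we get subgraphs $X_j$ of the trace with $\sum_j\gain(X_j)\ge1$ and $\sum_j|X_j|=L$. Gain is additive over connected components. Hence some component $X$ of some $X_j$ has gain at least $1/L\ge1/\Lambda$.

In both cases, $X$ is a connected subgraph of a trace of excess at most $26$. A trace has at most two vertices of degree $1$, so it satisfies $\sum_x(\deg(x)-2)^+\le54$. The same bound holds for $X$. Being connected, $X$ then has at most $54$ vertices of degree above $2$ and at most $56$ of degree $1$. Thus $X$ is thin, a contradiction.
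\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bucket}]
If the search stops with $|\cA|\ge n$, keep $n$ of its sets. Otherwise, $\Phi(\cA)\ge0$ gives $\|\Pi z(\cA)\|\le n\sqrt{2\eta}$. By \eqref{eq:cone}, every $y\in Y$ satisfies
\begin{equation}\label{eq:viol}
y(\cA)-y(\cU)+n-|\cA|=\langle(y,-1),z(\cA)\rangle\le\sqrt{C+1}\cdot n\sqrt{2\eta}=\beta n/6.
\end{equation}
Consider the linear program that fractionally selects as many triples as possible, with total pattern at most $b=(\chi(\cU)-\chi(\cA))^+$. Its dual minimizes $\langle y,b\rangle$ over all $y\ge0$ with $y(\sigma)\ge1$ for every triple $\sigma$. Truncating the prices at $1$ preserves feasibility, so the minimum is attained in $Y$. By \eqref{eq:viol}, it is at least $n-|\cA|-\beta n/6$.

Round an optimal primal solution down, losing $O_\eps(1)$ triples, and keep at most $n-|\cA|$ triples. By Claim~\ref{clm:half}, the total number of items is at least
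\[
4|\cA|+3\Big(n-|\cA|-\frac{\beta n}6\Big)-O_\eps(1)\ge\Big(\frac72+\frac\beta2\Big)n-O_\eps(1)\ge\Big(\frac72+\frac\beta3\Big)n.\qedhere
\]
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

We have shown that the best polynomial-time ratio for 2VMK is strictly above $\frac78$ and, unless $\mathrm{P}=\mathrm{NP}$, at most $\frac{160}{161}$. We have not determined its exact value. Theorem~\ref{thm:hard} ties this question to hypergraph matching. For instance, a ratio above $\frac{11}{12}$ would improve on the ratio $\frac12-\eps$ of~\cite{Cyg} for {\sc $5$-dimensional matching}.

A natural next target is $\frac9{10}$. It would follow from Lemma~\ref{lem:complete} if the fractions $f_k=\frac3{k+1}$ could be achieved in the presence of weights and quotas, which we were unable to prove. Our method also does not extend directly to three dimensions, where deleting one item need not free space in all coordinates but one.

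\appendix

\section{A Reduction to $\eps$-Nice Instances}\label{app:nice}

\begin{proof}[Proof of Lemma~\ref{lem:nice}]
For every constant $M$, there is a PTAS for 2VMK instances with at most $M$ bins~\cite[Appendix A]{CKS}. We may therefore assume that $m\ge M(\eps)$. Each item fits in a bin by itself, so we may also assume that $m\le|I|$ and $\OPT>0$.

Guess $V$ with $\OPT\le V\le2\OPT$ among the numbers $2^j\max_ip(i)$, where $0\le j\le\lceil\log_2|I|\rceil$. Scale the profits so that $V=m$. At most $\eps m$ items have profit above $1/\eps$, since otherwise $\lfloor\eps m\rfloor+1$ of them would form a solution of profit above $m$. Put each of these items in an extra bin, and remove it from the instance.

Delete the large items of profit below $\eps^2$, which lowers the optimum by at most $2\eps m$. Round the profits of the other large items down to powers of $1+\eps$, which lowers it by at most $\eps m$. The resulting instance is $\eps$-nice, and we run the given algorithm on it.

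Together with the extra bins, we obtain profit $\rho\cdot\OPT-O(\eps)m$ in $(1+O(\eps))m$ bins, where $\OPT\ge m/2$ is the original optimum. Keep the $m$ most profitable bins.
\end{proof}

\section{Hardness of Approximation}\label{app:hard}

The encoding below is of a standard kind; compare~\cite{Woe}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Consider a $k$-partite hypergraph with the vertices of each part numbered $1,\dots,n$, and let $B=(k+1)n+1$. Create an item of profit $1$ for every vertex and for every edge. If $v$ is vertex $i$ of part $j$, let $a(v)=iB^{j-1}+B^{k+j-1}$. For an edge $e$, let $a(e)=-\sum_{v\in e}a(v)$. Give each item $o$ the weight
\[
w(o)=\Big(\frac1{k+1}+\lambda a(o),\ \frac1{k+1}-\lambda a(o)\Big),\qquad\lambda=\frac1{k(k+1)\max_{o'}|a(o')|}.
\]
Since $w_1+w_2=\frac2{k+1}$ for every item, a bin holds at most $k+1$ items. A set of exactly $k+1$ items fits if and only if its numbers sum to zero.

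In such a sum, each coefficient of a power of $B$ has absolute value below $B$, so all coefficients must vanish. The upper $k$ coefficients force the set to contain as many vertices from each part as it contains edges. It thus contains one edge and one vertex from each part. The lower $k$ coefficients force these to be the vertices of that edge. Conversely, an edge together with its vertices fits in a bin.

Guess the size $m$ of a maximum matching, and use $m$ bins. Then $\OPT=(k+1)m$. A solution of profit $\rho(k+1)m$ has at least $((k+1)\rho-k)m$ bins with $k+1$ items, and these bins give a matching.

Hazan, Safra and Schwartz~\cite{HSS} proved that it is NP-hard to approximate {\sc $6$-dimensional matching} within any constant ratio above $\frac{22}{23}$. Finally, $7\rho-6>\frac{22}{23}$ if and only if $\rho>\frac{160}{161}$.
\end{proof}

\section{Omitted Proofs}\label{app:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:realize}]
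Regard each template $\sigma_j$ as a list of {\em slots}, one for each item of its pattern. By the bound on $b$, we can fill all slots with distinct items of the right classes that are unused by $\cA$.

Fix a cell and a coordinate. List the slots of this cell whose templates have this critical coordinate, sorted by their intervals in this coordinate. Since $b\le\chi(R)$, each interval accounts for at most $Z$ slots of the list. Move every item $Z$ positions forward. Items that leave the list go to the remainder, and the first $Z$ slots stay empty. Over all lists, the remainder receives at most $2\Gamma Z\le3\eps m$ items. Let $F_j$ be the set of items now in the slots of $\sigma_j$.

Take any witness of $\sigma_j$, and match its large items to the slots by class. Each item of $F_j$ comes from an earlier interval than the item it replaces, so the weight in the critical coordinate does not increase. It also lies in the same cell, so the weight in the other coordinate increases by at most $\frac2\eps\cdot\frac{\eps^2}2=\eps$. The result is therefore a configuration. If the witness is a single item, the result has at most one item and is again a configuration.
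\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
Take the templates of all loose bins. For each $\tau$ with $n_\tau>0$, add $n_\tau-a_\tau$ copies of the template obtained from $\tau$ by deleting a cheapest item. The patterns of these templates sum to at most $\chi(R)-\chi(\cA)$, so Lemma~\ref{lem:realize} applies.

Use one bin for each set of $\cA$, for each $F_j$, and for each item of the remainder. This gives $m'=(1+O(\eps))m$ bins. The class of an item determines its profit, so the packed large items have profit $p(R)-\sum_\tau g_\tau(n_\tau-a_\tau)$.

All small items of the reference solution lie in loose bins. By Lemma~\ref{lem:realize}, they fit into the space left in our bins. Solve the linear program that fractionally assigns small items to this space so as to maximize profit. Its value is at least the profit of the small items in the reference solution.

The program has one constraint per item and $2m'$ capacity constraints. In a basic optimal solution, all but at most $2m'$ items are therefore either unassigned or wholly assigned to one bin. Any $1/\eps$ small items fit in a bin, so the exceptional items can be packed into $O(\eps m)$ further bins.
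\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:color}]
Let $X$ be a thin family of gain at least $1/\Lambda$. Guess its set $W$ of vertices of degree other than $2$. If there are none, let $W$ consist of any one vertex of $X$. All degrees are at most $4$, so $X$ splits into at most $220$ paths, possibly closed, with ends in $W$ and interiors outside $W$. Guess their number and their ends.

By~\cite{AYZ}, we can construct $2^{O(\Lambda)}\log|I|$ colorings of the items with $4\Lambda$ colors, such that every set of at most $4\Lambda$ items receives distinct colors in one of them. As $\Lambda=O(\log m)$, we can guess a coloring that is injective on the items of $X$.

Consider systems of walks with the guessed ends, in which the items of all traversed edges have distinct colors. The score of a system is the sum of $\omega$ over its edges, minus the sum of $\omega^+$ over $W$ and over all occurrences of interior vertices. Dynamic programming finds a system of maximum score in polynomial time. Its state consists of the index of the current walk, the current vertex, and the set of colors used so far.

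The paths of $X$ form a system of score $\gain(X)$. The edges of any system are at most $\Lambda$ disjoint candidates. Their gain is at least the score of the system, because the score charges every set they meet at least once. The system we find therefore has the required gain.
\end{proof}

\end{document}
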